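\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title{The order of planar chemical reaction systems\\ with prescribed algebraic limit cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $h(x,y)=0$ be a real algebraic curve of degree $n_h$ with $N$ ovals in the positive quadrant. Craciun and Erban showed that the ovals are stable limit cycles of a two-species mass-action system of order at most $2n_h+1$. This bound is lowered to the minimum of $\lfloor 5n_h/3\rfloor+1$ and $n_h+\lceil\sqrt{9N/8}\,\rceil+1$, with no further assumption on the curve. Moreover, the characteristic exponent of every oval can be prescribed. The term $\sqrt N$ is optimal up to a constant factor, and there are curves for which stability requires order at least $(6n_h-7)/5$. For a generic curve with $N\le n_h^2/6$, the least order at which all exponents can be prescribed is shown to be $n_h+\sqrt{2N/3}$, up to a bounded error. For reversible networks the optimal order is found exactly. If $n_h\ge3$ and the curve is transversal to the axes and to the line at infinity, then order $2n_h$ suffices. For some such curves, no weakly reversible network of lower order has the given oval as an orbit.
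\end{abstract}

\section{Introduction}

The concentrations $x(t)$ and $y(t)$ of two chemical species $X$ and $Y$ reacting under mass-action kinetics satisfy a planar system of ordinary differential equations (ODEs)
\begin{equation}
\frac{\dd x}{\dd t}=P(x,y),\qquad \frac{\dd y}{\dd t}=Q(x,y),
\label{ode}
\end{equation}
where $P$ and $Q$ are polynomials whose degree does not exceed the order of the reactions. One way to design a chemical oscillator is to choose its periodic orbits first, as ovals of a real algebraic curve $h(x,y)=0$ of degree $n_h$, and then to look for reactions which make them attracting. We ask how small the order of these reactions can be.

Winkel~\cite{Winkel} made all ovals of a nonsingular curve attracting with a polynomial system of degree $2n_h-1$. Christopher~\cite{Christopher} made them hyperbolic limit cycles in degree $n_h$, but in his system consecutive nested ovals have opposite stability. Craciun and Erban~\cite[Theorem~3]{CE} made all ovals in the positive quadrant stable limit cycles of a chemical system of order $2n_h+1$. Plesa, Erban, Gasull and Craciun~\cite{PEGC} recently placed these constructions in a common framework and applied it to special curves, obtaining chemical systems, including reversible ones, with many algebraic limit cycles. Stability and periods have also been prescribed for configurations of cycles given up to homeomorphism~\cite{MP}. As far as we know, every construction which makes all ovals of an arbitrary \emph{given} curve stable has had degree at least $2n_h-1$.

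Our results are collected in Table~\ref{table1}. In Section~\ref{sec2}, we express the characteristic exponent of an oval as a period of a rational $1$-form. In Section~\ref{sec3}, we show by a monodromy argument that these periods are independent for suitable forms of low degree. This gives our main result, Theorem~\ref{thm1} in Section~\ref{sec4}: the ovals of any curve can be given arbitrary exponents by a chemical system of order at most $\lfloor 5n_h/3\rfloor+1$, and also by one of order $n_h+O(\sqrt N)$, where $N$ is the number of ovals. Section~\ref{sec5} contains lower bounds, which show in particular that order $n_h+O(1)$ is not enough for stability. In Section~\ref{sec6}, we prove that the optimal order for reversible networks is $2n_h$. The best constants in the first two rows of Table~\ref{table1} remain open, and we discuss them in Section~\ref{sec7}.

\begin{table}[ht]
\centering\small
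\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|p{5.2cm}|l|l|}
\hline
requirement on the ovals & sufficient order & necessary order\\
\hline\hline
stable & $\lfloor 5n_h/3\rfloor+1$ & $(6n_h-7)/5$, some curves\\
\hline
stable & $n_h+\lceil\sqrt{9N/8}\,\rceil+1$ & $n_h+(2\sqrt N-3)/5$, some curves\\
\hline
arbitrary exponents (generic curve, $N\le n_h^2/6$) & $n_h+\lceil\sqrt{2N/3}\,\rceil+2$ & $n_h+\lceil\sqrt{2N/3}\,\rceil-2$, every curve\\
\hline
stable, in a reversible network (transversal curve, $n_h\ge3$) & $2n_h$ & $2n_h$, some curves\\
\hline
\end{tabular}
\caption{\it Bounds on the order proved in Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3}.}
\label{table1}
\end{table}

\section{Chemical systems with a given invariant algebraic curve}
\label{sec2}

A reaction $iX+jY\to i'X+j'Y$ leads from the \emph{complex} $(i,j)$ to the complex $(i',j')$. It contributes a positive multiple of $x^iy^j\,(i'-i,\,j'-j)$ to $(P,Q)$. The \emph{order} of a network is the largest value of $i+j$ over its reactions. A network is \emph{reversible} if it contains the reverse of each reaction, and \emph{weakly reversible} if each reaction lies on a directed cycle. A system~\eqref{ode} of degree at most $n$ comes from a network of order at most $n$ if and only if $P(0,y)$ and $Q(x,0)$ have nonnegative coefficients, see~\cite{HT} or~\cite[Lemma~1]{CE}. We then call it a \emph{chemical system} of order at most $n$.

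We write $h_x,h_y$ for partial derivatives, $F^{[j]}$ for the homogeneous part of degree $j$ of a polynomial $F$, and $z_+=\max\{z,0\}$. The positive quadrant is $(0,\infty)^2$.

\begin{definition}
An \emph{oval} of a real polynomial $h$ is a compact connected component of $\{h=0\}\subset\R^2$ on which $\nabla h\ne0$. We orient it by $(-h_y,h_x)$. The polynomial $h$ is \emph{generic} if $h,h_x,h_y$ have no common zero in $\C^2$ and $h^{[n_h]}$ has no repeated factor. The \emph{characteristic exponent} of a periodic orbit is the logarithm of the derivative of its return map.
\end{definition}

A generic polynomial defines a smooth projective curve, so it is irreducible over $\C$. A periodic orbit with nonzero exponent is a hyperbolic limit cycle, which is stable if the exponent is negative and unstable if it is positive. As in~\cite{Winkel,Christopher,CE,PEGC}, we consider the systems
\begin{equation}
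\frac{\dd x}{\dd t}=h\,f-D\,h_y,\qquad \frac{\dd y}{\dd t}=h\,g+D\,h_x,
\label{form}
\end{equation}
where $f,g,D$ are polynomials, and we put $\eta=f\,\dd y-g\,\dd x$. The next two lemmas are known, see~\cite[Section~3]{PEGC} and~\cite{CLPZ}, respectively.

\begin{lemma}
\label{lem1}
An oval $\gamma$ of $h$ is a periodic orbit of~\eqref{form} if and only if $D$ has no zero on $\gamma$. Its characteristic exponent is then $\oint_\gamma\eta/|D|$.
\end{lemma}

\begin{proof}
We have $\dd h/\dd t=(fh_x+gh_y)\,h$. Thus $\gamma$ is invariant, and its equilibria are the zeros of $D$. Using $h$ as a coordinate on a transversal, we see that the exponent is the integral of $(fh_x+gh_y)\,\dd t=\eta/D$ over one period. The flow follows the orientation of $\gamma$ exactly when $D>0$.
\end{proof}

\begin{lemma}
\label{lem2}
Let $h$ be generic. If a system~\eqref{ode} of degree at most $n_h+k$ is tangent to the curve $h=0$ at infinitely many points, then it has the form~\eqref{form} with $\deg f,\deg g\le k$ and $\deg D\le k+1$.
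\end{lemma}

\begin{proof}
Irreducibility gives $Ph_x+Qh_y-Kh=0$ for a polynomial $K$. The homogenizations of $h_x,h_y,h$ have no common projective zero, so they form a regular sequence. Hence the homogenized relation is a combination of the Koszul relations $(h,0,-h_x)$, $(0,h,-h_y)$ and $(-h_y,h_x,0)$, with homogeneous coefficients of degrees $k$, $k$ and $k+1$.
\end{proof}

\section{Independent periods on the ovals}
\label{sec3}

Let $\gamma_1,\dots,\gamma_N$ be ovals of an arbitrary real polynomial $h$. Each lies on exactly one irreducible component of the complex curve $h=0$. We list the components which occur as $C_1,C_2,\dots$, and denote by $e_i\ge2$ the degree of $C_i$ and by $N_i$ the number of our ovals on it. Harnack's inequality, applied to the normalization of $C_i$, gives
\begin{equation}
N_i\le \tfrac12(e_i-1)(e_i-2)+1\le\tfrac12\,e_i(e_i-1).
\label{harnack}
\end{equation}
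For a nonempty set $I$ of indices, let $C_I=\bigcup_{i\in I}C_i$. Let $V_I$ be the space of complex linear combinations of our ovals on $C_I$, and let $N_I=\dim V_I$.

We identify a line $L=y-ax-b$ with $(a,b)\in\C^2$. The lines with no zero on the ovals form an open set. Let $\mathcal U$ be its connected component containing $\R\times\{\operatorname{Im}b>0\}$. Then $\mathcal U$ contains every real $L$ which is positive on the ovals. Given lines $L_1,\dots,L_t$, where $t\ge0$, we define a space of rational $1$-forms by
\[
\mathcal A_t=\operatorname{span}\Big\{\dd x,\ \dd y,\ \frac{\dd x}{L_j},\ \frac{\dd y}{L_j},\ \frac{\dd L_j}{L_j^2}\ :\ 1\le j\le t\Big\}.
\]
Let $\Sigma$ be the set of smooth points of $C_I\subset\C^2$ at which $L_1\cdots L_t\ne0$. A further line $L$ is \emph{admissible} if it meets $\Sigma$ in $\deg C_I$ distinct points. Each of these points $p$ defines a linear functional $\res_p$ on $\mathcal A_t$, which sends $\alpha$ to the residue at $p$ of the restriction of $\alpha/L$ to $\Sigma$.

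\begin{definition}
The \emph{residue differences} are the functionals $\res_p-\res_q$, where $p,q\in\Sigma\cap L$ lie on the same component. We denote by $\rho_t(I)$ the largest dimension of their span, over all complex lines $L_1,\dots,L_t$ and admissible $L$.
\end{definition}

The maximum is attained outside a proper algebraic subset of $\C^{2t+2}$, and $\rho_t(I)\ge\rho_t(\{i\})$ for $i\in I$. We next show that periods have rank at least $\rho_t(I)$, unless a nontrivial relation among the ovals is already excluded. The use of monodromy to prove independence of periods goes back to Ilyashenko~\cite{Ily}. Here the curve stays fixed and the poles move.

\begin{lemma}
\label{lem3}
Fix $L_1,\dots,L_t\in\mathcal U$ and a subspace $W\subset V_I$. For $L\in\mathcal U$, define $J_L:W\to\mathcal A_t^*$ by $J_L(w)(\alpha)=\oint_w\alpha/L$. Suppose that $L$ is admissible and that the rank of $J_L$ is maximal over $\mathcal U$. Suppose also that some $c\in\ker J_L$ has a nonzero coefficient on at least one oval of every $C_i$, $i\in I$. Then $J_L(W)$ contains all residue differences.
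\end{lemma}

\begin{proof}
The admissible lines form a nonempty Zariski open set $\mathcal V\subset\C^2$, over which the groups $H_1(\Sigma\setminus L;\C)$ form a local system. Let $H$ be this group at the given line, $G$ the monodromy group, and $J:H\to\mathcal A_t^*$ the map given by integrating $\alpha/L$. Periods depend analytically on the line, and a minor which vanishes on $\mathcal U$ still vanishes after analytic continuation. Therefore
\begin{equation}
\dim J(TW)\le\dim J(W)\qquad\mbox{for all }T\in G.
\label{rank}
\end{equation}
Let $\delta_p\in H$ be a small positive loop around $p\in\Sigma\cap L$, so that $J(\delta_p)=2\pi\mathrm i\res_p$. We call $T\in G$ a \emph{reflection of type} $(p,q)$ if
\[
Tv=v+\sigma(v)\,(\delta_p-\delta_q)\qquad\mbox{for all }v\in H,
\]
where $\sigma\in H^*$ equals $-1$ on $\delta_p$, $1$ on $\delta_q$ and $0$ on the other $\delta_r$. We call it \emph{active} if $\sigma(c)\ne0$.

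\smallskip\noindent
{\it Step 1: an active reflection of type $(p,q)$ gives $J(\delta_p-\delta_q)\in J(W)$.} The space $J(TW)$ contains $J(Tc)=\sigma(c)J(\delta_p-\delta_q)$. It therefore contains $J(w)=J(Tw)-\sigma(w)J(\delta_p-\delta_q)$ for every $w\in W$. By~\eqref{rank}, $J(TW)=J(W)$, and the claim follows.

\smallskip\noindent
{\it Step 2: every $C_i$, $i\in I$, carries an active reflection.} Take an oval $\gamma\subset C_i$ whose coefficient in $c$ is nonzero. All but finitely many tangent lines of $C_i$ have one simple tangency with $\Sigma$ and meet $\Sigma$ transversally in $\deg C_I-2$ further points. Choose such a line $(a_0,b_0)\in\R^2$ touching $\gamma$. For small $\varepsilon>0$, join $L$ to $(a_0,b_0+\mathrm i\varepsilon)$ inside the connected set $\mathcal U\cap\mathcal V$. Along this path each oval is transported to itself. Now let $b$ go once around $b_0$.

Near the point of tangency, $\Sigma$ has a coordinate $z$ in which $\gamma$ is the real axis and $y-a_0x=b_0\pm z^2$. The two intersection points with $z^2=\pm\mathrm i\varepsilon$ are interchanged by a half twist along the segment joining them. The other intersection points describe small contractible loops. The monodromy is thus a reflection in which $\sigma$ is the intersection number with this segment, suitably oriented. The segment crosses $\gamma$ once and misses the other ovals, so $\sigma(c)\ne0$.

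\smallskip\noindent
{\it Step 3.} The ordered pairs of distinct points of $C_i$ which span an admissible line form a Zariski open subset of the irreducible surface $C_i\times C_i$. This subset is connected, so $G$ acts $2$-transitively on $C_i\cap L$ (compare~\cite[Chapter~III]{ACGH}). By conjugation, reflections of all types within $C_i$ exist.

Let $T$ be active of type $(p,q)$, with functional $\sigma$. For a third point $r\in C_i\cap L$, let $T'$ have type $(q,r)$ and functional $\tau$. Direct calculation shows that $T'TT'$ is a reflection of type $(p,r)$ with functional $\sigma+\tau$. Since $\sigma(c)\ne0$, either $T'$ or $T'TT'$ is active. In both cases Step~1 gives $J(\delta_q-\delta_r)\in J(W)$. These differences and $J(\delta_p-\delta_q)$ span the residue differences on $C_i$.
\end{proof}

\begin{lemma}
\label{lem4}
Let $k\ge1$ satisfy
\begin{equation}
\rho_0(I)+\rho_1(I)+\dots+\rho_{k-1}(I)\ge N_I\qquad\mbox{for every nonempty }I.
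\label{cond}
\end{equation}
Then there are real $L_1,\dots,L_k$, positive on the ovals, such that no nonzero linear combination of the ovals annihilates all the forms in $\mathcal A_0/L_1+\dots+\mathcal A_{k-1}/L_k$.
\end{lemma}

\begin{proof}
For every $I$ and every $j\le k$, we impose two conditions. First, the period pairing of $V_I$ with $\mathcal F_j=\mathcal A_0/L_1+\dots+\mathcal A_{j-1}/L_j$ has maximal rank over $\mathcal U^k$. Second, $L_j$ is admissible with respect to $L_1,\dots,L_{j-1}$, and its residue differences span a space of dimension $\rho_{j-1}(I)$. Each condition holds outside a proper analytic subset of the connected set $\mathcal U^k$. Such a subset is nowhere dense in the real points, so all conditions can be met by real lines which are positive on the ovals.

Suppose that $c\ne0$ annihilates $\mathcal F_k$, and let $I$ consist of the components on which $c$ has a nonzero coefficient. Put $W_0=V_I$, and let $W_j\subset V_I$ be the annihilator of $\mathcal F_j$. The map $J_{L_j}$ on $W_{j-1}$ has kernel $W_j$, which contains $c$. By the first condition, its rank is maximal when $L_j$ varies and $L_1,\dots,L_{j-1}$ are fixed. Lemma~\ref{lem3} gives $\dim W_{j-1}-\dim W_j\ge\rho_{j-1}(I)$. Summing over $j$ and using~\eqref{cond}, we get $W_k=0$, a contradiction.
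\end{proof}

It remains to estimate the numbers $\rho_t(I)$. In part (b) below, the device of rotating a line about one of its points is taken from the proof of the Grauert--M\"ulich theorem~\cite{OSS}.

\begin{lemma}
\label{lem5}
{\rm (a)} We have $\rho_t(I)\ge\min\{2t+1,\ \sum_{i\in I}(e_i-1)\}$.

\noindent
{\rm (b)} For each component $C_i$, at least one of the following holds:
\[
{\rm (b1)}\ \ \rho_t(\{i\})\ge\min\{3t+1,\,e_i-1\}\ \mbox{ for all }t\ge0;\qquad\quad
{\rm (b2)}\ \ N_i\le e_i(e_i-2)/4 .
\]
If $h$ is generic, then {\rm (b1)} holds.
\end{lemma}

\begin{proof}
Rank is lower semicontinuous, and rescaling $L_j$ does not change $\mathcal A_t$. We may therefore compute with the vertical lines $L_j=x-s_j$. Putting $S=\prod_{j\le t}(x-s_j)$, we find that $\mathcal A_t$ consists of the forms
\begin{equation}
\frac{A(x)}{S(x)^2}\,\dd x+\frac{B(x)}{S(x)}\,\dd y,\qquad \deg A\le2t,\quad\deg B\le t .
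\label{vertical}
\end{equation}
Take a general line $L=y-ax-b$. The points $p\in C_I\cap L$ have distinct abscissas $x_p$, and the curve has finite slopes $\phi_p\ne a$ there. The functional $\res_p$ sends~\eqref{vertical} to
\[
\frac{A(x_p)+B(x_p)S(x_p)\,\phi_p}{S(x_p)^2\,(\phi_p-a)} .
\]
Let $E$ be the quotient of $\C^{C_I\cap L}$ by the vectors which are constant on each component. Then $\dim E=\sum_{i\in I}(e_i-1)$, and $\rho_t(I)$ is at least the dimension of the image of $\mathcal A_t$ in $E$.

\smallskip\noindent
(a) The image of $\dd x$ is nonzero, because the tangents at two general points of $C_i$ are not parallel. The forms $\dd x/(x-s)$ and $\dd x/(x-s)^2$ give the vectors $v(s)=\big((\phi_p-a)^{-1}(x_p-s)^{-1}\big)_p$ and $v'(s)$. As $s$ varies, the vectors $v(s)$ span $\C^{C_I\cap L}$. In any quotient of dimension at least two, the direction of $v(s)$ is therefore not constant, so $v(s)$ and $v'(s)$ are independent there for general $s$. Thus each new general $s_j$ either raises the dimension of the image by at least two or fills $E$.

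\smallskip\noindent
(b) Let $I=\{i\}$ and $e=e_i$. The pairs $(A,B)\in\C[x]^2$ with $A(x_p)+B(x_p)\phi_p=0$ for all $p$ form a submodule of codimension $e$. It has a basis of two pairs with linearly independent leading coefficient vectors~\cite{Forney}. Their degrees $r\le r'$ satisfy $r+r'=e$, and they do not depend on the general line $L$. The pairs of degree at most $j$ in the submodule form a space of dimension $(j+1-r)_++(j+1-r')_+$.

Suppose first that $r'\le r+1$. If $2t\ge e$, then the forms~\eqref{vertical} with $B=0$ already give all vectors of residues. If $2t<e$, then the pairs of degree at most $2t$ form a space of dimension $(4t+2-e)_+$, and each of them is determined by its second entry. The forms~\eqref{vertical} with all residues zero correspond to those pairs whose second entry vanishes at $s_1,\dots,s_t$. For general $s_j$, these form a space of dimension $(3t+2-e)_+$. In both cases the vectors of residues span a space of dimension $\min\{3t+2,e\}$. Passing to $E$ loses at most one dimension, which gives (b1).

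Suppose now that $r'\ge r+2$, so that $2r+1<e$. The pair $(A,B)$ of degree $r$ is unique up to a scalar, so its coefficients can be chosen as rational functions of $(a,b)$. The variety of pairs $(p,L)$ is irreducible. Hence, for general $L$, the value $B(x_p)$ vanishes either for all $p$ or for none. In the first case $A$ and $B$ would both have $e>r$ roots, which is impossible. So $\phi(x;a,b)=-A/B$ satisfies $\phi(x_p;a,b)=\phi_p$.

Rotating $L$ about $p$ changes neither $x_p$ nor $\phi_p$. Therefore $(\partial_a-x\,\partial_b)\phi$ vanishes at all $e$ points $x_p$. Its numerator has degree at most $2r+1<e$ in $x$, so it vanishes identically. This means that $\phi=\Phi(x,ax+b)$ for a rational function $\Phi(x,y)$. Write $\Phi=Q/P$ in lowest terms. Restriction to a general line shows that $\deg P,\deg Q\le r$, that $P$ does not vanish identically on $C_i$, and that $P\,\dd y=Q\,\dd x$ on $C_i$. In particular, $P$ vanishes at the leftmost and rightmost points of each oval on $C_i$. B\'ezout's theorem gives $2N_i\le re\le e(e-2)/2$, which is (b2).

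If $h$ is generic, this second case cannot occur. Indeed, by Lemma~\ref{lem2}, whose proof also works over $\C$, no nonzero vector field of degree $r<n_h-1$ is tangent to the curve.
\end{proof}

\section{Chemical systems with prescribed stable limit cycles}
\label{sec4}

We now choose the polynomials in~\eqref{form} and multiply the right-hand sides by $xy$, as in~\cite{CE}. This makes the system chemical and only rescales time in the positive quadrant.

\begin{theorem}
\label{thm1}
Let $\gamma_1,\dots,\gamma_N$ be ovals in the positive quadrant of a real polynomial $h$ of degree $n_h$, and let $\chi_1,\dots,\chi_N\in\R$. Let $k$ be any one of the following numbers:
\begin{itemize}
\item[\rm (a)] $k=\lfloor 2n_h/3\rfloor$;
\item[\rm (b)] $k=\lceil\sqrt{9N/8}\,\rceil$, or $k=1$ if $N=1$;
\item[\rm (c)] $k=\lceil\sqrt{2N/3}\,\rceil+1$, provided that $h$ is generic and $N\le n_h^2/6$.
\end{itemize}
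Then there are real polynomials $f,g$ of degree at most $k-1$ and $D$ of degree at most $k$ such that
\begin{equation}
\frac{\dd x}{\dd t}=x\,y\,\big(h\,f-D\,h_y\big),\qquad \frac{\dd y}{\dd t}=x\,y\,\big(h\,g+D\,h_x\big)
\label{chem}
\end{equation}
is a chemical system of order at most $n_h+k+1$ which has $\gamma_1,\dots,\gamma_N$ as periodic orbits with characteristic exponents $\chi_1,\dots,\chi_N$. In particular, all the ovals can be made stable hyperbolic limit cycles.
\end{theorem}

\begin{proof}
We first show that any $k$ satisfying~\eqref{cond} works, and then verify~\eqref{cond} in each case.

Take $L_1,\dots,L_k$ from Lemma~\ref{lem4}, and put
\[
D_0=L_1\cdots L_k,\qquad \theta=\sum_{j=1}^k j\,\frac{\dd L_j}{L_j},\qquad \eta_0=D_0\,\theta .
\]
Consider the map $\Psi(\eta,D)=\big(\oint_{\gamma_1}\eta/D,\dots,\oint_{\gamma_N}\eta/D\big)$. Here $\eta$ is a real $1$-form with polynomial coefficients of degree at most $k-1$, and $D$ is a real polynomial of degree at most $k$ which is positive on the ovals. Since $\log L_j$ is single-valued on the ovals, $\Psi(\eta_0,D_0)=0$. The derivative of $\Psi$ at this point sends $(\eta_1,D_1)$ to the periods of
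\begin{equation}
(\eta_1-D_1\theta)/D_0 .
\label{derivative}
\end{equation}
With $D_1=0$, the forms~\eqref{derivative} include $\dd x$ and $\dd y$ divided by any nonempty product of distinct $L_j$. With $\eta_1=0$, they include $\theta/(L_iL_j)$ for $i\neq j$. The identity
\[
\frac{\theta}{L_iL_j}+j\;\dd\Big(\frac1{L_iL_j}\Big)=(i-j)\,\frac{\dd L_i}{L_i^2L_j}+\sum_{l\ne i,j}\frac{l\;\dd L_l}{L_iL_jL_l}
\]
shows that they also include $\dd L_i/(L_i^2L_j)$, up to an exact form. By Lemma~\ref{lem4}, the derivative is onto $\R^N$. So the image of $\Psi$ contains a neighbourhood of $0$, and since $\Psi$ is linear in $\eta$, the image is all of $\R^N$. The conclusion now follows from Lemma~\ref{lem1}.

To verify~\eqref{cond}, we use the following estimates, valid for real $e\ge1$:
\begin{align}
\sum_{j=1}^k\min\{3j-2,\,e-1\}&\ \ge\ k(e-1)-\tfrac16\big(e-\tfrac12\big)^2,\label{sum3}\\
\sum_{j=1}^k\min\{2j-1,\,e-1\}&\ \ge\ k(e-1)-\tfrac14(e-1)^2.\label{sum2}
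\end{align}
Indeed, if $l$ terms are smaller than $e-1$, then their total deficit is $l(e-\frac12)-\frac32l^2$ in~\eqref{sum3} and $l(e-1)-l^2$ in~\eqref{sum2}, and we maximize over $l$. When $e$ is an integer, the deficit in~\eqref{sum3} is an integer, so it is at most $e(e-1)/6$. Fix $I$, and denote the left-hand side of~\eqref{cond} by $\varrho$. Lemma~\ref{lem5}(a) gives $\varrho\ge k$, which settles the case $N=1$.

\smallskip\noindent
(a) Let $C_i$ be a component of the largest degree $e$ in $I$. If $e\le3$, then each component carries one oval, so $N_I\le\lfloor n_h/2\rfloor\le k\le\varrho$. Let $e\ge4$. By~\eqref{harnack}, the other components carry at most $(e-1)(n_h-e)/2$ ovals in total. If (b1) holds for $C_i$, then~\eqref{harnack}, \eqref{sum3} and $k\ge(2n_h-2)/3$ give
\[
N_I\le\frac{(e-1)(n_h-2)}2+1\le(e-1)\Big(\frac{n_h}2-\frac23\Big)\le(e-1)\Big(k-\frac e6\Big)\le\varrho .
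\]
If (b2) holds, then Lemma~\ref{lem5}(a), \eqref{sum2} and $k\ge(n_h-1)/2$ give
\[
N_I\le\frac{(e-1)^2}4+\frac{(e-1)(n_h-e)}2=(e-1)\Big(\frac{n_h-1}2-\frac{e-1}4\Big)\le\varrho .
\]

\smallskip\noindent
(b) Put $\mu=\sum_{i\in I}(e_i-1)$. If $\mu=1$, then $N_I=1\le\varrho$. If $\mu\ge2$, then summing~\eqref{harnack} gives $N_I\le\mu(\mu-1)/2+1\le\mu^2/2$. By Lemma~\ref{lem5}(a) and~\eqref{sum2}, we have $\varrho\ge k\lambda-\lambda^2/4$ for every real $\lambda\in[0,\mu]$. If $\mu\le4k/3$, we take $\lambda=\mu$ and get $\varrho\ge\mu^2/2\ge N_I$. Otherwise we take $\lambda=4k/3$ and get $\varrho\ge8k^2/9\ge N$.

\smallskip\noindent
(c) There is only one component, and it satisfies (b1). Put $\kappa=\sqrt{2N/3}$, so that $2<3\kappa\le n_h$. Applying~\eqref{sum3} with $e=3\kappa$, we obtain
\[
\varrho\ge(\kappa+1)(3\kappa-1)-\tfrac16\big(3\kappa-\tfrac12\big)^2=N+\tfrac52\,\kappa-\tfrac{25}{24}>N.\qedhere
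\]
\end{proof}

Replacing $D$ by $\varepsilon D$ divides all exponents by $\varepsilon$, so the stability of the ovals is the same for every $\varepsilon>0$. Without the factor $xy$, part (a) lowers the degree $2n_h-1$ of~\cite{Winkel} to $\lfloor5n_h/3\rfloor-1$.

\section{Lower bounds on the order}
\label{sec5}

The bounds in this section hold for all polynomial systems, and therefore for chemical ones. A dimension count shows that Theorem~\ref{thm1}(c) is optimal up to an additive constant. A different argument is needed when only stability is required.

\begin{theorem}
\label{thm2}
{\rm (a)} Let $h$ be generic with $N$ ovals. If every vector in $\R^N$ is the vector of characteristic exponents of these ovals for some system~\eqref{ode} of degree at most $n$, then $n>n_h+\sqrt{2N/3}-2$.

\noindent
{\rm (b)} Let $m\ge4$, $n_h\ge2m$ and $N=(m-1)(m-2)$. There are a generic polynomial of degree $n_h$ and $N$ of its ovals in the positive quadrant such that every system~\eqref{ode} having these ovals as stable limit cycles, hyperbolic or not, has degree
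\[
n\ \ge\ n_h+\frac{2m-6}{5}\ >\ n_h+\frac{2\sqrt N-3}{5}.
\]
For $m=\lfloor n_h/2\rfloor$, this gives $n\ge(6n_h-7)/5$.
\end{theorem}

\begin{proof}
(a) Put $k=n-n_h$. By Lemma~\ref{lem2}, we have $k\ge-1$, and the systems in question depend on $(k+1)(k+2)+\frac12(k+2)(k+3)<\frac32(k+2)^2$ coefficients. By Lemma~\ref{lem1}, the exponents are smooth functions of these coefficients on an open set. Sard's theorem gives $N<\frac32(k+2)^2$.

\smallskip\noindent
(b) We start from a rational Harnack curve (compare~\cite{KO}), the image of $s\mapsto(s^m,(1+s)^m)$. Two parameters $s\ne s'$ have the same image exactly when $s'=\zeta s$ and $1+s'=\xi(1+s)$, where $\zeta,\xi$ are distinct $m$-th roots of unity different from $1$. Then $s=(\xi-1)/(\zeta-\xi)$, and so $s'=\bar s$. The image is therefore an irreducible real curve $q=0$ of degree $m$ with $M=(m-1)(m-2)/2$ real double points, each having two complex conjugate branches. By the genus formula these are ordinary nodes, so the Hessian of $q$ is definite at each of them. We translate the curve so that all nodes lie in the positive quadrant.

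The function $q/q_{xx}$ has a nondegenerate minimum with value $0$ at each node. Hence, for small $\varepsilon>0$, the polynomial
\[
(q-\varepsilon\,q_{xx})\,(q-2\varepsilon\,q_{xx})
\]
has two nested ovals around each node, with opposite orientations, and they shrink to the node as $\varepsilon\to0$. Let $h_\varepsilon$ be a generic polynomial of degree $n_h$, so close to this product that it has the same properties.

Put $k=\lfloor(2m-7)/5\rfloor$. Suppose that, for a sequence $\varepsilon\to0$, these $2M=N$ ovals of $h_\varepsilon$ are stable limit cycles of a system of degree at most $n_h+k$. Write this system in the form~\eqref{form}, using Lemma~\ref{lem2}. Then
\[
\dd\Big(\frac\eta D\Big)=\frac{R}{D^2}\,\dd x\wedge\dd y,\qquad R=D\,(f_x+g_y)-fD_x-gD_y,\qquad\deg R\le2k .
\]
For each node, consider the closed disc bounded by the outer oval. There are two possibilities.

{\it Type 1: $D$ has no zero in the disc.} By Lemma~\ref{lem1} and Stokes' theorem, the two exponents are the integrals of $R/D^2$ over the interiors of the two ovals, taken with opposite signs. Neither is positive, so $R$ has a zero in the disc. Moreover, $R\not\equiv0$. Otherwise $\eta/D=\dd v$ near the disc and $\dd v/\dd t=fh_x+gh_y$. Then $he^{-v}$ would be a first integral, and the ovals would not be isolated periodic orbits.

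{\it Type 2: $D$ has a zero in the disc.} Since $D$ has no zero on the boundary, it also has a critical point in the disc.

We pass to a subsequence along which the type of each node is constant, and denote the numbers of nodes of the two types by $M_1$ and $M_2$. We may also assume that suitable multiples of $D$ and, if $M_1>0$, of $R$ converge to nonzero polynomials $D_*$ and $R_*$. Then $R_*$ vanishes at the nodes of type~1, while $D_*$ and its gradient vanish at the nodes of type~2. Both polynomials have degree less than $m$, so they are coprime to $q$. B\'ezout's theorem gives $2M_1\le2km$ and $4M_2\le(k+1)m$. Thus
\[
\frac{(m-1)(m-2)}2=M_1+M_2\le\frac{(5k+1)\,m}4\le\frac{m(m-3)}2,
\]
which is false. Consequently $h_\varepsilon$ requires degree at least $n_h+k+1\ge n_h+(2m-6)/5$ for small $\varepsilon$. Finally, $\sqrt N<m-3/2$.
\end{proof}

\section{Reversible chemical systems}
\label{sec6}

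The system~\eqref{chem} need not have a weakly reversible realization. Reversible systems with algebraic limit cycles on specially chosen curves were constructed in~\cite[Section~4.1]{CE} and~\cite{PEGC}. Here we treat curves which are given in advance, subject to a condition that holds on a Zariski open set of polynomials.

\begin{definition}
The polynomial $h$ is \emph{transversal to the boundary} if each of
\[
u_1(s)=h(0,s),\qquad u_2(s)=h(s,0),\qquad u_3(s)=h^{[n_h]}(s,1)
\]
has $n_h$ distinct nonzero complex roots, and $u_3(-1)\ne0$.
\end{definition}

To a system~\eqref{ode} of degree at most $n$ we attach the \emph{boundary polynomials}
\[
\beta_1(s)=P(0,s),\qquad\beta_2(s)=Q(s,0),\qquad\beta_3(s)=-(P+Q)^{[n]}(s,1).
\]
For the system~\eqref{form} with $\deg f,\deg g\le k$, $\deg D\le k+1$ and $n=n_h+k$, they are
\begin{equation}
\begin{aligned}
\beta_1&=u_1\,f(0,s)-u_1'\,D(0,s),\\
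\beta_2&=u_2\,g(s,0)+u_2'\,D(s,0),\\
\beta_3&=-u_3\,(f+g)^{[k]}(s,1)-w\,D^{[k+1]}(s,1),
\end{aligned}
\label{boundary}
\end{equation}
where $w=(h_x-h_y)^{[n_h-1]}(s,1)=(1+s)\,u_3'-n_hu_3$ by Euler's identity.

\begin{theorem}
\label{thm3}
Let $n_h\ge3$.

\noindent
{\rm (a)} Let $h$ have degree $n_h$ and be transversal to the boundary. Then there is a reversible network of order $2n_h$ for which all ovals of $h$ in the positive quadrant are hyperbolic limit cycles, each of them stable or unstable as prescribed.

\noindent
{\rm (b)} There is a generic polynomial of degree $n_h$, transversal to the boundary, with an oval in the positive quadrant which is not a periodic orbit of any weakly reversible network of order less than $2n_h$.
\end{theorem}

\begin{proof}
(a) Put $n=2n_h$. Theorem~\ref{thm1} applies with some $k\le n_h-2$: use part (a) if $n_h\ge4$, and part (b) for a cubic, which has at most one oval. It gives a system~\eqref{chem} of degree less than $n$ whose exponents have the required signs. The boundary polynomials of this system are zero.

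Next, we solve~\eqref{boundary} with $k=n_h$ and $\beta_1=\beta_2=\beta_3=1+s+\dots+s^n$. By transversality, $su_1'$, $su_2'$ and $sw$ are invertible modulo $u_1$, $u_2$ and $u_3$, respectively. So the three equations can be solved separately, with each of $D(0,s)$, $D(s,0)$ and $D^{[n_h+1]}(s,1)$ a combination of $s,\dots,s^{n_h}$, and with the factors multiplying $u_1,u_2,u_3$ of degree at most $n_h$. These three prescriptions concern disjoint sets of monomials of $D$. The prescriptions for $f(0,s)$, $g(s,0)$ and $(f+g)^{[n_h]}$ are also compatible, because each monomial of degree $n_h$ is divisible by $x$ or by $y$, and its coefficient is then still free in $f$ or in $g$.

We add a small positive multiple of the resulting vector field to~\eqref{chem}. The sum has the form~\eqref{form}, so by Lemma~\ref{lem1} the ovals remain periodic orbits and their exponents keep their signs. The coefficients $(P_{ij},Q_{ij})$ of $x^iy^j$ in the sum satisfy
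\begin{equation}
P_{0j}>0,\qquad Q_{i0}>0,\qquad P_{i,n-i}+Q_{i,n-i}<0\qquad\mbox{for }0\le i,j\le n.
\label{inward}
\end{equation}

It remains to realize this system, which we do on a full lattice, following the idea of~\cite[Section~4.1]{CE}. Take all complexes in the triangle $i,j\ge0$, $i+j\le n$, and all reactions between them with reaction vectors $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,-1)$. This network is reversible and has order $n$. The reaction vectors leaving $(i,j)$ generate the tangent cone of the triangle at $(i,j)$. By~\eqref{inward}, the vector $(P_{ij},Q_{ij})$ lies in the interior of this cone, so it is a combination of these reaction vectors with all weights positive. We use the weights as rate constants.

\smallskip\noindent
(b) Put $n=2n_h-1$. For small $\varepsilon>0$, consider
\[
h=\Big((x-y)^2-2(x+y)+1+\varepsilon\,(1+x+y)^2\Big)\prod_{i=1}^{n_h-2}\big(1+ix+(i+1)y\big).
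\]
This polynomial is transversal to the boundary. Its first factor defines an ellipse around $(1,1)$ which misses the axes, so it has an oval in the positive quadrant. Define linear functionals on polynomials by
\[
\Lambda_i(\beta)=\sum_{u_i(z)=0}\frac{\beta(z)}{z\,u_i'(z)^2}\quad(i=1,2),\qquad\quad
\Lambda_3(\beta)=\sum_{u_3(z)=0}\frac{\beta(z)}{z\,(1+z)\,u_3'(z)^2}.
\]
Each $u_i$ has the factor $(s-1)^2+\varepsilon(s+1)^2$, whose roots $z,\bar z$ are not real and tend to $1$ as $\varepsilon\to0$. Writing $u_i=(s-z)(s-\bar z)\,v_i(s)$, we get $u_i'(z)^2=-4(\operatorname{Im}z)^2\,v_i(z)^2$, where $v_i(z)$ tends to a nonzero real number. The terms coming from the other roots stay bounded. Thus, for small $\varepsilon$,
\begin{equation}
\Lambda_i(s^j)<0\qquad\mbox{for }i=1,2,3\ \mbox{ and }\ 0\le j\le n .
\label{negative}
\end{equation}
All these properties are open, so we may perturb $h$ to make it generic.

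Suppose that the oval is a periodic orbit of a weakly reversible network of order at most $n$. Every product complex is then a reactant complex, so all complexes lie in the triangle $i+j\le n$. Hence $\beta_1,\beta_2,\beta_3$ have nonnegative coefficients. By Lemma~\ref{lem2}, the system has the form~\eqref{form} with $k=n_h-1$, so that $\deg D\le n_h$. The residue theorem gives
\begin{equation}
\sum_{u_i(z)=0}\frac{F(z)}{z\,u_i'(z)}=\frac{F}{u_i}(\infty)-\frac F{u_i}(0)\qquad\mbox{whenever }\deg F\le n_h .
\label{residue}
\end{equation}
Let $d_0$, $d_x$ and $d_y$ be the ratios of the coefficients of $1$, $x^{n_h}$ and $y^{n_h}$ in $D$ to those in $h$. From~\eqref{boundary} and~\eqref{residue} we obtain
\[
\Lambda_1(\beta_1)=d_0-d_y,\qquad\Lambda_2(\beta_2)=d_x-d_0,\qquad\Lambda_3(\beta_3)=d_y-d_x .
\]
These numbers add up to zero. By~\eqref{negative}, we conclude that $\beta_1=\beta_2=\beta_3=0$ and $d_0=d_x=d_y$.

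Replacing $(f,g,D)$ by $(f-d_0h_y,\ g+d_0h_x,\ D-d_0h)$ does not change the system, so we may assume that $d_0=d_x=d_y=0$. Then $D(0,s)$ has degree less than $n_h$ and vanishes at the $n_h$ roots of $u_1$. Hence $D(0,s)=0$, and then $f(0,s)=0$. Likewise $D(s,0)=0$. Since $D\not\equiv0$, we can write $D=x^l\tilde D$ and $f=x^l\tilde f$ with $l\ge1$ maximal. Then $P=x^l\beta(y)+O(x^{l+1})$, where
\[
\beta(s)=u_1\,\tilde f(0,s)-u_1'\,\tilde D(0,s).
\]
The polynomial $\tilde D(0,s)$ has degree less than $n_h$ and vanishes at $s=0$. So~\eqref{residue} gives $\Lambda_1(\beta)=0$. Also $\beta\ne0$, since otherwise the argument just used would give $\tilde D(0,s)=\tilde f(0,s)=0$, contrary to the maximality of $l$.

On the other hand, among the reactions which change the amount of $X$, consider those whose reactant complex contains the fewest molecules of $X$. None of them lowers the amount of $X$, because a directed cycle through it would have to raise that amount again from a lower level. The lowest nonzero term of $P$ in powers of $x$ therefore has nonnegative coefficients. So $\beta$ has nonnegative coefficients, and~\eqref{negative} gives $\Lambda_1(\beta)<0$. This is a contradiction.
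\end{proof}

By Theorem~\ref{thm1}(b), the oval in Theorem~\ref{thm3}(b) is a stable limit cycle of a chemical system of order $n_h+2$. Requiring weak reversibility can thus almost double the order, even for a single oval.

\section{Discussion}
\label{sec7}

We have determined the optimal order exactly for reversible and weakly reversible networks, when the curve is transversal to the boundary. For prescribed exponents on generic curves with $N\le n_h^2/6$, we have determined it to within four. For stability in arbitrary networks, the worst-case excess of the order over $n_h$ has size $\sqrt N$, but we have not found the sharp constant. In terms of $n_h$ alone, the optimal order lies between $(6n_h-7)/5$ and $\lfloor5n_h/3\rfloor+1$.

The gap is smaller when the exponents are prescribed. Theorem~\ref{thm2}(a), applied to curves with the maximal number of ovals, gives the lower bound $(1+1/\sqrt3)\,n_h-O(1)$, where $1+1/\sqrt3\approx1.577$. The loss in our upper bound arises because the $j$-th line supplies about $3j$ forms but has at most $n_h$ residues. The surplus forms are not used in Lemma~\ref{lem4}, and it would be interesting to know whether they can close the gap.

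The system of~\cite[Theorem~3]{CE} has two advantages which ours do not share. It is given by an explicit formula, and $h^2$ is nonincreasing along its trajectories in the positive quadrant, which excludes periodic orbits off the curve there. Our coefficients come from a generic choice of lines and the implicit function theorem, and we do not exclude further limit cycles. Finally, our results concern curves given in advance. They do not change the lower bounds of~\cite{PEGC} on the number of algebraic limit cycles, for which the curve may be chosen freely.

\begin{thebibliography}{99}

\bibitem{Winkel} Winkel, R.: A transfer principle in the real plane from nonsingular algebraic curves to polynomial vector fields. Geometriae Dedicata {\bf 79}, 101--108 (2000)

\bibitem{Christopher} Christopher, C.: Polynomial vector fields with prescribed algebraic limit cycles. Geometriae Dedicata {\bf 88}, 255--258 (2001)

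\bibitem{CE} Craciun, G., Erban, R.: Planar chemical reaction systems with algebraic and non-algebraic limit cycles. arXiv:2406.05057 (2024)

\bibitem{PEGC} Plesa, T., Erban, R., Gasull, A., Craciun, G.: From algebraic curves to chemical limit cycles. arXiv:2611.40065 (2026)

\bibitem{MP} Margalef-Bentabol, J., Peralta-Salas, D.: Realization problems for limit cycles of planar polynomial vector fields. arXiv:1507.00698 (2015)

\bibitem{HT} H\'ars, V., T\'oth, J.: On the inverse problem of reaction kinetics. Qualitative Theory of Differential Equations {\bf 30}, 363--379 (1981)

\bibitem{CLPZ} Christopher, C., Llibre, J., Pantazi, C., Zhang, X.: Darboux integrability and invariant algebraic curves for planar polynomial systems. Journal of Physics A {\bf 35}, 2457--2476 (2002)

\bibitem{Ily} Ilyashenko, Yu.S.: The origin of limit cycles under perturbation of the equation $dw/dz=-R_z/R_w$, where $R(z,w)$ is a polynomial. Mathematics of the USSR-Sbornik {\bf 7}, 353--364 (1969)

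\bibitem{ACGH} Arbarello, E., Cornalba, M., Griffiths, P.A., Harris, J.: Geometry of Algebraic Curves, Volume~I. Springer, New York (1985)

\bibitem{OSS} Okonek, C., Schneider, M., Spindler, H.: Vector Bundles on Complex Projective Spaces. Birkh\"auser, Boston (1980)

\bibitem{Forney} Forney, G.D.: Minimal bases of rational vector spaces, with applications to multivariable linear systems. SIAM Journal on Control {\bf 13}, 493--520 (1975)

\bibitem{KO} Kenyon, R., Okounkov, A.: Planar dimers and Harnack curves. Duke Mathematical Journal {\bf 131}, 499--524 (2006)

\end{thebibliography}

\end{document}
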